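\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\lgp}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title[The exponent of a vertex-stabiliser]{The exponent of a vertex-stabiliser\\ and a question of Spiga}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G_v$ be a vertex-stabiliser in a finite connected $G$-vertex-transitive graph of valency $d$. For arbitrary local actions the order of $G_v$ is not bounded in terms of $d$, and Spiga has asked whether its exponent is.

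Suppose that each composition factor of $G$ has Sylow $p$-subgroups that are metabelian or of class at most $c$. We bound the exponent and the derived length of a Sylow $p$-subgroup of $G_v$ in terms of $d$ and $c$, with no hypothesis on the local action. This answers the question for all graphs of prime power order, and for all groups whose non-abelian composition factors have bounded order or are of the form $\PSL_2(q)$. Conversely, we show that every finite group of bounded exponent and bounded Sylow derived length embeds in such a stabiliser, for an arc-transitive graph of bounded valency.
\end{abstract}
\maketitle

\section{Introduction}
All groups and graphs in this paper are finite, apart from general linear groups. Let $\Gamma$ be a connected graph of valency $d$, let $G\leq\Aut(\Gamma)$ be transitive on the vertices, and let $v$ be a vertex. The \emph{local action} is the permutation group that the stabiliser $G_v$ induces on the neighbours of $v$.

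The Weiss Conjecture~\cite{Weiss} asserts that $|G_v|$ is bounded in terms of $d$ when the local action is primitive. It has been approached both by restricting the local action and by restricting $G$. For instance, Spiga~\cite{Spiga} proved it for local actions of affine type, while Praeger, Pyber, Spiga and Szab\'o~\cite{PPSS}, building on~\cite{PrSV}, proved it when the composition factors of $G$ have bounded rank.

Some local hypothesis is needed to bound the order: every transitive group that is not semiprimitive is the local action of graphs with arbitrarily large stabilisers~\cite{PoSV}. It is therefore natural to ask what the valency controls in general. Spiga has asked whether the orders of the elements of $G_v$, or equivalently its exponent, are always bounded in terms of $d$ (see~\cite[Section~1]{PTV}). Poto\v{c}nik, Toledo and Verret~\cite{PTV} showed that this is so for $d=3$, using Djokovi\'c's description~\cite{Djokovic} of the relevant amalgams. In a related direction, Barbieri and Spiga~\cite{BS} bounded $|G|$ in terms of $d$ and the exponent of the whole of $G$.

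In this paper we treat every valency and every local action, under a hypothesis on the composition factors of $G$. Their number plays no role.

\begin{theorem}\label{thm}
There is a function $f:\mathbb N\times\mathbb N\to\mathbb N$ with the following property. Let $\Gamma$ be a connected $G$-vertex-transitive graph of valency $d$, let $v$ be a vertex and let $p$ be a prime. Suppose that each composition factor of $G$ has Sylow $p$-subgroups that are metabelian or of nilpotency class at most $c$. Then the Sylow $p$-subgroups of $G_v$ have exponent and derived length at most $f(d,c)$.
\end{theorem}

The hypothesis holds for simple groups of bounded order, for $\PSL_2(q)$, and for groups of Lie type of bounded rank in characteristic $p$. Since the prime divisors of $|G_v|$ are at most $d$, we obtain the following cases of Spiga's question.

\begin{corollary}\label{cor}
Let $\Gamma$ be a connected $G$-vertex-transitive graph of valency $d$. The exponent of $G_v$ is bounded in terms of $d$ and $m$ if either of the following holds:
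\begin{description}
\item[(a)] each non-abelian composition factor of $G$ has order at most $m$ or is of the form $\PSL_2(q)$;
\item[(b)] the number of vertices of $\Gamma$ has at most one prime divisor greater than $m$.
\end{description}
In particular, for graphs of prime power order the exponent of $G_v$ is bounded in terms of $d$ alone.
\end{corollary}

Our second theorem shows that Theorem~\ref{thm} identifies the right invariants.

\begin{theorem}\label{converse}
For every $e\in\mathbb N$ there are $d,m\in\mathbb N$ with the following property. If $X$ has exponent at most $e$ and its Sylow subgroups have derived length at most $e$, then $X$ embeds in $G_v$ for some connected $G$-arc-transitive graph of valency at most $d$, where the non-abelian composition factors of $G$ have order at most $m$.
\end{theorem}

Thus, for groups $G$ with non-abelian composition factors of bounded order, we have an exact description: \emph{a class of finite groups embeds in the vertex-stabilisers of connected vertex-transitive graphs of bounded valency if and only if it has bounded exponent and bounded Sylow derived length}.

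We do not settle Spiga's question in full. Theorem~\ref{thm} gives no uniform bound when $G$ has alternating or classical composition factors of large rank. Nor does it when $G$ has factors of Lie type in characteristic other than $p$ whose Sylow $p$-subgroups have large class and are not metabelian.

We study a Sylow subgroup of $G_v$ together with the isomorphisms that $G$ induces between its large subgroups. For subgroups of index $p$ this viewpoint goes back to Sims~\cite{Sims} and Glauberman~\cite{Glauberman}. Our main tool, Lemma~\ref{measure}, is based on the weighted measuring argument of Chermak and Delgado~\cite{CD}. By averaging over the weight, we find an abelian normal subgroup that these isomorphisms move only by a bounded amount, and whose centraliser they respect exactly. Section~\ref{prelim} does not use the classification of the finite simple groups, but the later sections do.

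\section{Preliminaries}\label{prelim}
Fix a prime $p$. For $p$-groups $Y\leq X$, put $\lgp{X}:=\log_p|X|$ and $\lgp{X:Y}:=\log_p|X:Y|$. We write $\gamma_i(X)$, $\Z_i(X)$ and $\Phi^i(X)$ for the terms of the lower central, upper central and Frattini series, and $\ell(X)$ for the least $i$ with $\Phi^i(X)=1$. Thus $X$ has derived length at most $\ell(X)$ and exponent at most $p^{\ell(X)}$. Moreover, $\ell$ does not increase on passing to sections, and $\ell(X)\leq\ell(N)+\ell(X/N)$ for $N\unlhd X$. Standard facts on $p$-groups and wreath products may be found in~\cite{Huppert}.

A \emph{system} is a $p$-group $P$ together with a finite family $\Sigma$, closed under inverses, of isomorphisms $\sigma:P_\sigma\to P_{\sigma^{-1}}$ between subgroups of $P$. For $X\unlhd P$, set
$$X_\sigma:=\{x\in X\cap P_\sigma\mid x^\sigma\in X\},\qquad \delta(X):=\sum_{\sigma\in\Sigma}\lgp{X:X_\sigma}.$$
Note that $\sigma$ maps $X_\sigma$ onto $X_{\sigma^{-1}}$. We call the normal subgroup $X$ \emph{invariant} if $\delta(X)=0$, and \emph{saturated} if $X_\sigma=X\cap P_\sigma$ for every $\sigma$. The system is \emph{faithful} if its only invariant subgroup is $1$.

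Let $X$ be saturated. Then $\delta(X)\leq\delta(P)$, and $P/X$ is a system with $(P/X)_\sigma=P_\sigma X/X$. A normal subgroup $Y\geq X$ is saturated if and only if $Y/X$ is, and in that case
\begin{equation}\label{additive}
\delta(Y/X)=\sum_{\sigma\in\Sigma}\lgp{Y:XY_\sigma}=\delta(Y)-\delta(X).
\end{equation}
A product of invariant subgroups is invariant, so $P/X$ has a largest invariant subgroup $K/X$. We call $K$ the \emph{closure} of $X$. By~\eqref{additive}, $K$ is the largest saturated subgroup containing $X$ with $\delta(K)=\delta(X)$. Also, $K=XK_\sigma$ for every $\sigma$, and $P/K$ is faithful.

\begin{hypothesis}\label{hyp}{\rm For the rest of this section, $P$ is a faithful system with $\delta(P)\leq k$. We put $\beta(m):=3^{2m+1}$.}
\end{hypothesis}

Faithfulness will play the part that the Hauptlemma plays in~\cite{Spiga}.

\begin{lemma}\label{abelian}
Let $A,K\unlhd P$, where $A$ is abelian, $\delta(A)\leq m$ and $K=\C_K(A)K_\sigma$ for every $\sigma$. Then $A$ has exponent at most $p^m$ and is centralised by $\Phi^m(K)$.
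\end{lemma}
\begin{proof}
Write $A$ additively. Let $J$ be the ideal of $\mathbb ZK$ generated by $p$ and the elements $y-1$ with $y\in K$, and put $B_j:=\{a\in A\mid aJ^j=0\}$. These subgroups are normal in $P$. Since $J$ acts nilpotently on $A$, they increase strictly from $B_0=0$ until they reach $A$.

The group $A_\sigma$ is normalised by $K_\sigma$, and hence is a $K$-submodule. Let $X$ be a $K$-submodule of $A_\sigma$. Then $XJ$ is generated by the elements $px$ and $x(y-1)$ with $x\in X$ and $y\in K_\sigma$. So $X^\sigma$ is a $K$-submodule of $A_{\sigma^{-1}}$, and $(XJ)^\sigma=X^\sigma J$. In particular, $(B_j\cap A_\sigma)^\sigma=B_j\cap A_{\sigma^{-1}}$.

We have
$$\sum_{j\geq1}\sum_{\sigma\in\Sigma}\lgp{B_j:(B_j\cap A_\sigma)+B_{j-1}}=\delta(A)\leq m.$$
Hence there is $j\leq m+1$ such that $B_j=(B_j\cap A_\sigma)+B_{j-1}$ for every $\sigma$. It follows that $B_jJ^{j-1}=(B_j\cap A_\sigma)J^{j-1}$ for every $\sigma$. By the previous paragraph this subgroup is invariant, and therefore zero. Thus $B_j=B_{j-1}=A$ and $AJ^m=0$.

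In particular, $p^mA=0$. Finally, the subgroups $K_i:=\{y\in K\mid y-1\in J^i\}$ satisfy $K_1=K$ and $\Phi(K_i)\leq K_{i+1}$. So $\Phi^m(K)\leq K_m\leq\C_K(A)$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{measure}
Let $U\leq V$ be normal subgroups of $P$ with $\delta(U),\delta(V)\leq m$. Let $b\geq0$ be an integer, and assume that $b=0$ or $V$ is metabelian. Put $O:=\{x\in V'\mid x^{p^b}=1\}$. Then there is $A\unlhd P$ with $A\leq U$ such that:
\begin{description}
\item[(a)] $\delta(A)\leq\beta(m)$;
\item[(b)] $A'\leq O$, and $A$ contains every $x\in U$ with $[x,V]\leq O$;
\item[(c)] if $b=0$ and $V$ is saturated, then $C:=\C_V(A)$ is saturated and $A=\C_U(C)$.
\end{description}
\end{lemma}
\begin{proof}
Observe that $O\unlhd V$. Given $U_1,V_1\leq V$, we call a pair of subgroups $(X,Y)$ \emph{admissible} for $(U_1,V_1)$ if $X\leq U_1$, $Y\leq V_1$ and $[X,Y]\leq O$. The last condition says that $[X,Y]$ has exponent dividing $p^b$, so it depends only on $X$ and $Y$ inside $\langle X,Y\rangle$.

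For $\alpha\in[0,1]$, the \emph{measure} of $(X,Y)$ is $\alpha\lgp X+\lgp Y$. Let $g_{U_1,V_1}(\alpha)$ be the largest measure of an admissible pair, and call the pairs attaining it \emph{optimal}. The function $g_{U_1,V_1}$ is continuous and piecewise linear. If $\alpha$ is irrational, then the measure determines both $|X|$ and $|Y|$, and $g_{U_1,V_1}'(\alpha)=\lgp X$ for every optimal pair $(X,Y)$.

\begin{claim}\label{monotone}
Let $\alpha\in(0,1)$ be irrational, let $U_1\leq U_2$ and $V_1\geq V_2$, and let $(X_i,Y_i)$ be optimal for $(U_i,V_i)$. Then $X_1\leq X_2$ and $Y_1\geq Y_2$. In particular, optimal pairs are unique.
\end{claim}

\noindent This is the usual lattice argument, compare~\cite{CD,Topkis}. The pair $(X_1\cap X_2,\langle Y_1,Y_2\rangle)$ is admissible for $(U_1,V_1)$, and $(\langle X_1,X_2\rangle,Y_1\cap Y_2)$ is admissible for $(U_2,V_2)$. We have $|X_1\cap X_2||\langle X_1,X_2\rangle|\geq|X_1||X_2|$, and similarly for the $Y_i$. So the measures of the two new pairs add up to at least those of the old ones, and both new pairs are optimal. Hence $|\langle X_1,X_2\rangle|=|X_2|$ and $|\langle Y_1,Y_2\rangle|=|Y_1|$.~$_\blacksquare$

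\smallskip

For irrational $\alpha\in(0,1)$, let $A$, $E(\sigma)$ and $D(\sigma)$ be the first members of the optimal pairs for $(U,V)$, $(U,V_\sigma)$ and $(U_\sigma,V_\sigma)$, respectively. By Claim~\ref{monotone}, we have $A\unlhd P$, and both $A$ and $D(\sigma)$ lie in $E(\sigma)$. Uniqueness also shows that $\sigma$ maps $D(\sigma)$ onto $D(\sigma^{-1})$.

\begin{claim}\label{average}
There is an irrational $\alpha\in(1/\beta(m),1)$ for which $\alpha\,\delta(A)<1$.
\end{claim}

\noindent The group $A_\sigma$ contains $A\cap D(\sigma)\cap(A\cap D(\sigma^{-1}))^{\sigma^{-1}}$. Therefore
\begin{align*}
\lgp{A:A_\sigma}&\leq\lgp{A:A\cap D(\sigma)}+\lgp{D(\sigma^{-1}):A\cap D(\sigma^{-1})}\\
&\leq\lgp{E(\sigma):D(\sigma)}+\lgp{E(\sigma^{-1}):A}.
\end{align*}
Summing over $\Sigma$ gives $\delta(A)\leq\theta(\alpha)$, where
$$\theta(\alpha):=\sum_{\sigma\in\Sigma}\bigl(\lgp{E(\sigma):D(\sigma)}+\lgp{E(\sigma):A}\bigr).$$
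By intersecting one member of an optimal pair with $V_\sigma$ or with $U_\sigma$, we see that on $[0,1]$
$$0\leq g_{U,V}-g_{U,V_\sigma}\leq\lgp{V:V_\sigma},\qquad 0\leq g_{U,V_\sigma}-g_{U_\sigma,V_\sigma}\leq\lgp{U:U_\sigma}.$$
At irrational points these two differences have derivatives $-\lgp{E(\sigma):A}$ and $\lgp{E(\sigma):D(\sigma)}$. Consequently
$$\int_0^1\theta(\alpha)\,d\alpha\leq\delta(U)+\delta(V)\leq2m<\int_{1/\beta(m)}^1\frac{d\alpha}{\alpha}.$$
So $\theta(\alpha)<1/\alpha$ for some irrational $\alpha\in(1/\beta(m),1)$.~$_\blacksquare$

\smallskip

Fix $\alpha$ as in Claim~\ref{average}, so that~(a) holds, and let $(A,Y)$ be optimal for $(U,V)$. The pair $(A\cap Y,AY)$ is admissible, and its measure exceeds that of $(A,Y)$ by $(1-\alpha)\lgp{A:A\cap Y}$. Hence $A\leq Y$ and $A'\leq O$. An element of $U$ that is central in $V$ modulo $O$ can be adjoined to $A$ without destroying admissibility, so it lies in $A$. This proves~(b).

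In the situation of~(c), optimality gives $Y=\C_V(A)$ and $A=\C_U(Y)$. Let $y\in Y\cap P_\sigma$. Then $y^\sigma$ lies in $V$ and centralises $(A_\sigma)^\sigma=A_{\sigma^{-1}}$. So $(A_{\sigma^{-1}},\langle Y,y^\sigma\rangle)$ is admissible. If $y^\sigma\notin Y$, its measure exceeds that of $(A,Y)$ by at least $1-\alpha\,\delta(A)>0$, which is impossible. Thus $Y$ is saturated.
\end{proof}

\begin{lemma}\label{exponents}
Let $N\unlhd P$ with $\delta(N)\leq m$, and put $\kappa:=\beta(\beta(m))$.
\begin{description}
\item[(a)] $\Z(N)$ has exponent at most $p^{\beta(m)}$.
\item[(b)] If $N$ is metabelian, then $N'$ has exponent at most $p^{3\kappa+1}$.
\end{description}
\end{lemma}
\begin{proof}
Lemma~\ref{measure}, with $U=V=N$ and $b=0$, gives an abelian $A\unlhd P$ with $\Z(N)\leq A$ and $\delta(A)\leq\beta(m)$. Part~(a) now follows from Lemma~\ref{abelian} with $K=1$.

For~(b), apply Lemma~\ref{measure} with $U=V=N$ and $b=\kappa+1$. The resulting group $A$ satisfies $A'\leq O\leq A$, and $\Z(A)$ has exponent at most $p^\kappa$ by~(a). As $N'$ is abelian, $[w^i,a]=[w,a]^i$ for all $w\in N'$, $a\in A$ and $i\in\mathbb Z$.

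If $w\in N'\cap A$, this identity shows that $w^{p^b}\in\Z(A)$. So $N'\cap A$ has exponent at most $p^{b+\kappa}$. Since $[N',A]\leq N'\cap A$, the identity now shows that $W:=\{w^{p^{b+\kappa}}\mid w\in N'\}$ centralises $A$. Hence $W\cap O\leq\Z(A)$, and $W$ has no element of order $p^b=p^{\kappa+1}$. Therefore $N'$ has exponent at most $p^{b+2\kappa}$.
\end{proof}

Let $\mathbb F$ be the algebraic closure of $\mathbb F_p$. We call a $p$-group $M$ \emph{$n$-linear} if the kernels of the homomorphisms $\pi:M\to\GL_n(\mathbb F)$ intersect trivially. Each $\pi(M)$ is conjugate to a group of unitriangular matrices, so an $n$-linear group has class at most $n$ and satisfies $\ell(M)\leq n$. Its subgroups are $n$-linear. Moreover, if $A\unlhd M$, then $M/\C_M(A)$ is $n^2$-linear, as one sees by letting $M$ act by conjugation on the linear span of each $\pi(A)$.

\begin{lemma}\label{linear}
Put $\nu:=(2n^2+1)^{2^n}$. Let a $p$-group $R$ act on an $n$-linear group $C$, centralising $\Z(C)$. Then $\Phi^\nu(R)$ centralises every factor $\Z_j(C)/\Z_{j-1}(C)$.
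\end{lemma}
\begin{proof}
Fix $j$ with $2\leq j\leq n$ and a homomorphism $\pi:C\to\GL_n(\mathbb F)$. Let $\mathcal F$ be the space of functions $\Z_j(C)\to\mathbb F$ spanned by the matrix entries of the maps
$$y\mapsto\pi([y,x_1,\ldots,x_{j-1}]),\qquad x_1,\ldots,x_{j-1}\in C.$$
Each entry is a polynomial of degree at most $2^n$ in the $2n^2$ entries of $\pi(y)$ and $\pi(y)^{-1}$. So $\dim\mathcal F\leq\nu$.

These commutators lie in $\Z(C)$. Hence, for $r\in R$,
$$[y^r,x_1^r,\ldots,x_{j-1}^r]=[y,x_1,\ldots,x_{j-1}].$$
Thus $\mathcal F$ is invariant under the natural action of $R$ on functions. As $R$ is a $p$-group, $\Phi^\nu(R)$ acts trivially on $\mathcal F$.

This holds for every $\pi$. So, for $r\in\Phi^\nu(R)$, we have $[y^r,x_1,\ldots,x_{j-1}]=[y,x_1,\ldots,x_{j-1}]$ for all $y\in\Z_j(C)$ and $x_i\in C$. Since $y\mapsto[y,x_1,\ldots,x_{j-1}]$ is a homomorphism on $\Z_j(C)$, we conclude that $y^{-1}y^r\in\Z_{j-1}(C)$.
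\end{proof}

We can now bound closures, starting with a special case.

\begin{lemma}\label{special}
Let $C$ be a saturated $n$-linear subgroup of $P$ with $\delta(\Z(C))\leq m$, and let $K$ be its closure. Then $\ell(K)\leq m+\nu+2n^2$, where $\nu$ is as in Lemma~$\ref{linear}$.
\end{lemma}
\begin{proof}
As $K=CK_\sigma$ for every $\sigma$, Lemma~\ref{abelian} shows that $\Phi^m(K)$ centralises $\Z(C)$. Put $L:=C\,\Phi^{m+\nu}(K)$. By Lemma~\ref{linear}, $L$ centralises the upper central factors of $C$, so $C\leq\Z_n(L)$. The group $L/C$ is characteristic in the invariant subgroup $K/C$, and so is itself invariant. Thus $L=CL_\sigma$ for every $\sigma$.

Since $L=\Z_n(L)L_\sigma$, we have $\gamma_{n+1}(L)=\gamma_{n+1}(L_\sigma)$ for every $\sigma$. This subgroup is therefore invariant, and $L$ has class at most $n$.

Let $q:=p^{2n}$, $x\in L$ and $y\in C$. The Hall--Petrescu formula gives
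$$x^qy^q=(xy)^q\prod_{i=2}^nc_i^{\binom qi},\qquad\text{with }c_i\in\gamma_i(\langle x,y\rangle)\leq C.$$
The exponent of $C$ divides $p^n$, which divides each of these binomial coefficients. So $(xy)^q=x^q$. Hence the $q$th powers in $L$ and in $L_\sigma$ generate the same subgroup, which is again invariant and therefore trivial. Thus $\ell(L)\leq2n^2$, while $\ell(K/L)\leq m+\nu$.
\end{proof}

\begin{lemma}\label{choice}
Let $M\neq1$ be a saturated subgroup of $P$. Then $P$ has a saturated subgroup $C$ with $1\neq C\leq M$ such that $C=\C_M(\Z(C))$, the number $\delta(\Z(C))$ is bounded in terms of $k$, and the closure $K$ of $C$ satisfies $K\cap M=C$.
\end{lemma}
\begin{proof}
Put $m_0:=k$ and $m_{i+1}:=\beta(m_i)$. We construct abelian normal subgroups $A_i$ and saturated subgroups $C_i$ of $P$ with
$$\Z(M)\leq A_i=\C_M(C_i),\qquad C_i=\C_M(A_i),\qquad\delta(A_i)\leq m_i.$$
Note that then $A_i=\Z(C_i)$ and $C_i\neq1$. Lemma~\ref{measure}, with $U=V=M$ and $b=0$, supplies $A_1$ and $C_1$.

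Given $A_i$ and $C_i$, let $K_i$ be the closure of $C_i$ and put $M_i:=K_i\cap M$. If $M_i=C_i$, we stop and take $C:=C_i$. Otherwise, put $U:=\C_M(M_i)\leq A_i$. The group $M_i$ is saturated, and $M_i=C_i(M_i)_\sigma$ for every $\sigma$ by Dedekind's law. If $a\in U\cap(A_i)_\sigma$, then $a^\sigma$ centralises both $C_i$ and $(M_i)_{\sigma^{-1}}$, so $a^\sigma\in U$. Hence $\delta(U)\leq\delta(A_i)\leq m_i$.

Apply Lemma~\ref{measure} to $U$ and $V=M$, with $b=0$, to obtain $A_{i+1}$ and $C_{i+1}$. Then $C_{i+1}\geq M_i$, so $\C_M(C_{i+1})=\C_U(C_{i+1})=A_{i+1}$. Thus the new pair has the required properties.

If $\delta(C_{i+1})=\delta(C_i)$, then $C_{i+1}\leq K_i$. In that case $C_{i+1}=M_i$ and $K_{i+1}=K_i$, so the process stops at step $i+1$. Otherwise $\delta(C_i)<\delta(C_{i+1})\leq k$. Hence the process stops after at most $k+2$ steps.
\end{proof}

\begin{lemma}\label{closure}
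Let $M$ be a saturated $n$-linear subgroup of $P$, and let $L$ be its closure. Then $\ell(L)$ is bounded in terms of $k$ and $n$.
\end{lemma}
\begin{proof}
We use induction on $\delta(M)\leq k$, for all $n$ and all systems satisfying Hypothesis~\ref{hyp}. If $\delta(M)=0$, then $L=1$. Otherwise, take $C$ and $K$ as in Lemma~\ref{choice}. By Lemma~\ref{special}, $\ell(K)$ is bounded in terms of $k$ and $n$.

We have $MK=MK_\sigma$, and hence $MK\cap P_\sigma=M_\sigma K_\sigma$. So $MK$ is saturated and $\delta(MK)=\delta(M)$. In particular, $K\leq L$.

In the faithful system $P/K$, the subgroup $MK/K\cong M/C=M/\C_M(\Z(C))$ is saturated and $n^2$-linear. As $C\neq1$, equation~\eqref{additive} gives
$$\delta(L/K)=\delta(MK/K)=\delta(M)-\delta(C)<\delta(M).$$
Thus $L/K$ lies in the closure of $MK/K$, and $\ell(L/K)$ is bounded by induction.
\end{proof}

\section{Proof of Theorem~\ref{thm}}
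We use the following standard consequence of the classification, compare~\cite{BCP}. If a non-abelian simple group has no section isomorphic to $\Alt(j)$, then either its order is bounded in terms of $j$, or it is of Lie type with rank bounded in terms of $j$. In particular, it has a faithful linear representation over a finite field, of degree bounded in terms of $j$.

\begin{proof}[Proof of Theorem~$\ref{thm}$]
Let $P$ be a Sylow $p$-subgroup of $G_v$. By connectivity we may assume that $p\leq d$. In this proof, \emph{bounded} means bounded in terms of $d$ and $c$. It suffices to bound $\ell(P)$.

For each neighbour $u$ of $v$, Sylow's theorem provides $s_u\in G$ with $v^{s_u}=u$ and $P\cap G_u\leq P^{s_u}$. Let $S$ consist of these elements and their inverses. Then $|S|\leq2d$, and $|P:P\cap P^s|\leq d$ for every $s\in S$. The conjugation maps $P\cap P^{s^{-1}}\to P\cap P^s$ make $P$ a system with $\delta(P)\leq k:=2d^2$. Since $\Gamma$ is connected, $H:=\langle P,S\rangle$ is vertex-transitive. An invariant subgroup is normal in $H$ and fixes $v$, so the system is faithful.

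If $N\unlhd H$, then $P\cap N$ is saturated. Let $L$ be its closure. As $LN=L_\sigma N$ for every $\sigma$, we have $LN\unlhd H$. Also $P\cap LN=L$.

We now construct normal subgroups $N_i$ of $H$ such that, with $P_i:=P\cap N_i$, the system $P/P_i$ is faithful. Start with $N_0:=1$. If $P_i\neq P$, take a chief factor $N/R$ of $H$ with
$$N_i\leq R\qquad\text{and}\qquad P\cap R=P_i<P\cap N.$$
Let $P_{i+1}$ be the closure of $P\cap N$, and put $N_{i+1}:=P_{i+1}N$. Since $P/P_i$ is faithful, $\delta(P_{i+1})>\delta(P_i)$. So we reach $P$ in at most $k$ steps, and it remains to bound each $\ell(P_{i+1}/P_i)$.

The group $P_{i+1}/P_i$ is the closure of $M:=(P\cap N)/P_i$ in $P/P_i$. By Lemma~\ref{closure}, it is enough to show that $M$ is $n$-linear for a bounded $n$.

As $M$ embeds in $N/R$, it is a subdirect product of $p$-subgroups $X_1,\ldots,X_a$ of a composition factor $T$ of $H$. If $T$ is abelian, then $M$ is $2$-linear, so assume that $T$ is non-abelian. Now $T$ is a section of a composition factor of $G$, so its Sylow $p$-subgroups are metabelian or of class at most $c$. The Sylow $p$-subgroups of $\Sym(p^j)$ have derived length $j$. Hence the alternating sections of $T$ have bounded degree, and $T\leq\GL_{n_0}(r)$ for a bounded $n_0$ and some prime power $r$.

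If $p$ divides $r$, then $M$ is $n_0$-linear. Suppose that it does not. Then every $p$-subgroup $X$ of $T$ is monomial over the algebraic closure of $\mathbb F_r$, and so
\begin{equation}\label{monomial}
|X|\leq n_0!\,\exp(X)^{n_0}.
\end{equation}
If $M$ is metabelian, then $M'$ has bounded exponent by Lemma~\ref{exponents}~(b), and each $X_j'$ has bounded order by~\eqref{monomial}. So in either case $M$ has bounded class. The exponent of each upper central factor of $M$ divides that of $\Z(M)$, which is bounded by Lemma~\ref{exponents}~(a). Therefore $M$ has bounded exponent, and each $X_j$ has bounded order by~\eqref{monomial}. The regular representations of the $X_j$ now show that $M$ is $n$-linear for a bounded $n$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
The Sylow subgroups of $\PSL_2(q)$ are abelian or dihedral. So case~(a) follows by applying Theorem~\ref{thm} to each prime $p\leq d$.

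In case~(b), we may assume that $m\geq\max\{d,2\}$. Let $T$ be a non-abelian composition factor of $G$. Then $|T|$ has at most one prime divisor greater than $m$. By~(a), it suffices to bound $|T|$ in terms of $m$. The alternating sections of $T$ have bounded degree, so we may assume that $T$ is of Lie type, with bounded rank and field parameter $r\geq4$.

Call an integer \emph{smooth} if its prime divisors are at most $m$. If $T$ is not a Suzuki group, it has a section $\PSL_2(r)$, and hence two of $r-1$, $r$, $r+1$ are smooth. If $T$ is a Suzuki group, then $r$ is smooth, and so is one of the coprime divisors $r-1$ and $r^2+1$ of $|T|$. By St\o rmer's theorem (see~\cite{Lehmer}), only finitely many pairs of smooth positive integers differ by $1$ or $2$. Thus $r$ is bounded in terms of $m$.
\end{proof}

\section{Proof of Theorem~\ref{converse}}
We use the Hall--Higman reduction for the restricted Burnside problem~\cite{HH}, which together with the classification gives the following (see also~\cite{Jones,KS}). A group of exponent at most $e$ has a normal series whose factors are nilpotent or direct products of non-abelian simple groups, where both the length of the series and the orders of these simple groups are bounded in terms of $e$.

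\begin{proof}[Proof of Theorem~$\ref{converse}$]
Refining such a series, we find $m\geq2$, depending only on $e$, such that $X$ has a normal series of length $m$ whose factors are (possibly trivial) direct products of simple groups of order at most $m$. Let $F$ be the direct product of all simple groups of order at most $m$. Each factor embeds in a direct power of $F$.

Call a triple $(G,H,S)$ \emph{good} if $G=\langle H,S\rangle$, the subgroup $H$ is core-free, $|H:H\cap H^s|\leq|F|$ for each $s\in S$, and the non-abelian composition factors of $G$ have order at most $m$.

\begin{claim}\label{extend}
Let $(G,H,S)$ be good, and let $N\unlhd Y$, where $Y/N$ embeds in $H$ and $N$ embeds in $F^a$ with $a\geq1$. Then there is a good triple $(G_2,H_2,S_2)$ such that $Y$ embeds in $H_2\neq1$ and $|S_2|=|S|+2$.
\end{claim}

\noindent Let $\Delta$ be the set of cosets of $H$ in $G$, let $q>|\Delta|$ be a prime, and put $G_1:=C_q\wr_\Delta G$. Let $z$ generate the copy of $C_q$ indexed by the coset $H$. Then $z$ centralises $H$ and $G_1=\langle H,S,z\rangle$. If $w$ is an element of the base group with distinct coordinates, then $H\cap H^w=\C_H(w)=1$. So, on the set $\Omega$ of cosets of $H$ in $G_1$, the group $H$ has both a fixed point $\omega$ and a regular orbit.

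Let $E:=F\wr\langle t\rangle$, where $t$ is a cycle of length $a+1$, and let $E_0\cong F^a$ be the product of $a$ of the coordinates. Then $E_0$ is core-free in $E=\langle E_0,t\rangle$, and $|E_0:E_0\cap E_0^t|=|F|$. Put
$$G_2:=E\wr_\Omega G_1,\qquad H_2:=E_0\wr_\Omega H,\qquad S_2:=S\cup\{z,t\},$$
where $t$ is placed in the coordinate $\omega$. Then $G_2=\langle H_2,S_2\rangle$. The index condition holds because $G_1$ normalises $E_0^\Omega$, while $t$ centralises $H$ and all coordinates other than $\omega$. The core of $H_2$ has trivial image in $G_1$, so it lies in $E_0^\Omega$. Its projections are then normal in $E$, so it is trivial. Thus the triple is good.

By the Kaloujnine--Krasner theorem, $Y$ embeds in the regular wreath product $N\wr(Y/N)$. This embeds in $H_2$ because $H$ has a regular orbit on $\Omega$.~$_\blacksquare$

\smallskip

Starting from $(1,1,\emptyset)$ and applying Claim~\ref{extend} $m$ times, we obtain a good triple $(G,H,\{s_1,\ldots,s_j\})$ with $j=2m$ and $X\leq H\neq1$.

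It remains to achieve arc-transitivity. Let $R:=C_j\times C_2$ act regularly on $I:=\{1,\ldots,j\}\times\{1,-1\}$. Let $g\in G^I$ have $(i,\varepsilon)$-coordinate $s_i^\varepsilon$. Inside $G\wr_IR$, put $H^*:=H\wr_IR$ and $G^*:=\langle H^*,g\rangle$. The non-abelian composition factors of $G^*$ have order at most $m$.

Let $K$ be the core of $H^*$ in $G^*$. The projections of $K\cap G^I$ to the coordinates are all equal, since $R$ is transitive. This common projection lies in $H$ and is normalised by $H$ and by every $s_i$, so it is trivial. Hence $K$ centralises $H^I$. As $H\neq1$, this forces $K\leq H^I$, and therefore $K=1$.

Join two cosets $H^*x$ and $H^*y$ in $G^*$ when $yx^{-1}\in H^*gH^*$. We have $g\notin H^*$, and the generator of $C_2$ inverts $g$, so this defines a simple undirected graph. It is connected, and $G^*$ acts on it faithfully and arc-transitively, with vertex-stabiliser $H^*\geq X$. Its valency is $|H^*:H^*\cap(H^*)^g|\leq2j|F|^{2j}$, and this bound depends only on $e$.
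\end{proof}

\begin{thebibliography}{99}
\bibitem{BCP}L.~Babai, P.~J.~Cameron, P.~P.~P\'alfy, On the orders of primitive groups with restricted nonabelian composition factors, \textit{J. Algebra} \textbf{79} (1982), 161--168.
\bibitem{BS}M.~Barbieri, P.~Spiga, On the number of generators of groups acting arc-transitively on graphs, arXiv:2405.13603.
\bibitem{CD}A.~Chermak, A.~Delgado, A measuring argument for finite groups, \textit{Proc. Amer. Math. Soc.} \textbf{107} (1989), 907--914.
\bibitem{Djokovic}D.~\v{Z}.~Djokovi\'c, A class of finite group-amalgams, \textit{Proc. Amer. Math. Soc.} \textbf{80} (1980), 22--26.
\bibitem{Glauberman}G.~Glauberman, Isomorphic subgroups of finite $p$-groups.~I, \textit{Canad. J. Math.} \textbf{23} (1971), 983--1022.
\bibitem{HH}P.~Hall, G.~Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \textit{Proc. London Math. Soc. (3)} \textbf{6} (1956), 1--42.
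\bibitem{Huppert}B.~Huppert, \textit{Endliche Gruppen I}, Springer, Berlin, 1967.
\bibitem{Jones}G.~A.~Jones, Varieties and simple groups, \textit{J. Austral. Math. Soc.} \textbf{17} (1974), 163--173.
\bibitem{KS}E.~I.~Khukhro, P.~Shumyatsky, Nonsoluble and non-$p$-soluble length of finite groups, \textit{Israel J. Math.} \textbf{207} (2015), 507--525.
\bibitem{Lehmer}D.~H.~Lehmer, On a problem of St\"ormer, \textit{Illinois J. Math.} \textbf{8} (1964), 57--79.
\bibitem{PoSV}P.~Poto\v{c}nik, P.~Spiga, G.~Verret, On graph-restrictive permutation groups, \textit{J. Combin. Theory Ser. B} \textbf{102} (2012), 820--831.
\bibitem{PTV}P.~Poto\v{c}nik, M.~Toledo, G.~Verret, On orders of automorphisms of vertex-transitive graphs, arXiv:2106.06750.
\bibitem{PPSS}C.~E.~Praeger, L.~Pyber, P.~Spiga, E.~Szab\'o, Graphs with automorphism groups admitting composition factors of bounded rank, \textit{Proc. Amer. Math. Soc.} \textbf{140} (2012), 2307--2318.
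\bibitem{PrSV}C.~E.~Praeger, P.~Spiga, G.~Verret, Bounding the size of a vertex-stabiliser in a finite vertex-transitive graph, arXiv:1102.1543.
\bibitem{Sims}C.~C.~Sims, Graphs and finite permutation groups, \textit{Math. Z.} \textbf{95} (1967), 76--86.
\bibitem{Spiga}P.~Spiga, An application of the Local $C(G,T)$ Theorem to a conjecture of Weiss, arXiv:1509.04862.
\bibitem{Topkis}D.~M.~Topkis, Minimizing a submodular function on a lattice, \textit{Oper. Res.} \textbf{26} (1978), 305--321.
\bibitem{Weiss}R.~Weiss, $s$-transitive graphs, in \textit{Algebraic methods in graph theory (Szeged, 1978)}, Colloq. Math. Soc. J\'anos Bolyai \textbf{25}, North-Holland, 1981, 827--847.
\end{thebibliography}
\end{document}
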